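\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof for the KdV IBVP]{A short proof of local well-posedness for the Korteweg-de Vries initial-boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
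We give a short, self-contained proof of Holmer's local well-posedness theorem for the Korteweg-de Vries equation on the two half-lines and on a segment, in $H^s$ for $-\frac34<s<\frac32$, $s\neq\frac12$. The time traces are controlled by the Sobolev product law in $t$, so that no time-adapted bilinear estimate is needed. One contraction argument covers all three problems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the Korteweg-de Vries (KdV) equation
\begin{equation}\label{E:kdv}
\left\{
\begin{aligned}
&\partial_tu+\partial_x^3u+u\partial_xu=0 && \text{in }\Omega\times(0,T)\\
&u(\cdot,0)=\phi && \text{in }\Omega
\end{aligned}
\right.
\end{equation}
on three intervals $\Omega$, with the following boundary conditions for $0<t<T$:
\begin{equation}\label{E:bc}
\begin{aligned}
&\Omega=(0,+\infty): && u(0,t)=f(t);\\
&\Omega=(-\infty,0): && u(0,t)=g_1(t),\quad \partial_xu(0,t)=g_2(t);\\
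&\Omega=(0,L): && u(0,t)=f(t),\quad u(L,t)=g_1(t),\quad \partial_xu(L,t)=g_2(t).
\end{aligned}
\end{equation}
For the left half-line we put $L=0$, so that $g_1,g_2$ are always prescribed at $x=L$. We abbreviate \eqref{E:bc} to $\Gamma u=\bg$, where $\Gamma u$ is the list of prescribed traces and $\bg$ is the list of data.

The local smoothing estimates of \cite{KPV91} suggest the setting
\begin{equation}\label{E:data}
\begin{gathered}
\phi\in H^s(\Omega),\qquad f,g_1\in H^{\frac{s+1}3}(\RR^+),\qquad g_2\in H^{\frac s3}(\RR^+),\\
f(0)=\phi(0)\ \text{ and }\ g_1(0)=\phi(L)\quad\text{if }s>\tfrac12,
\end{gathered}
\end{equation}
in which data absent from \eqref{E:bc} are ignored. A Sobolev space on an interval is the space of restrictions from $\RR$, with the quotient norm. For negative exponents this agrees with the definition by duality in \cite{Hol06}.

On the whole line, the contraction method applies for $s>-\frac34$ \cite{B93,KPV96}. It uses the spaces $X_{s,b}$ with $b>\frac12$. Holmer \cite{Hol06} reached the same threshold for \eqref{E:kdv}, \eqref{E:bc}, working in $X_{s,b}\cap D_\alpha$ with $b<\frac12<\alpha$. The norms are
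\[
\|u\|_{X_{s,b}}=\|\la\xi\ra^s\la\tau-\xi^3\ra^b\hat u\|_{L^2(\RR^2)},\qquad
\|u\|_{D_\alpha}=\|\la\tau\ra^\alpha\hat u\|_{L^2(|\xi|\le1)},
\]
where $\la\xi\ra=(1+\xi^2)^{1/2}$. We use his two notions of solution; the second is due to Bona, Sun and Zhang.

\begin{definition}\label{D:dist}
A function $u$ on $\RR\times[0,T]$ is a \emph{distributional solution} if the following hold.
\begin{enumerate}
\item $u$ lies in a space on which $\partial_x(u^2)$ is defined as a distribution. (Our solutions are locally square integrable.)
\item The KdV equation holds in $\mathcal D'(\Omega\times(0,T))$.
\item $u\in C([0,T];H^s_x)$, and $u(\cdot,0)=\phi$ on $\Omega$.
\item $u\in C(\RR_x;H^{\frac{s+1}3}(0,T))$, $\partial_xu\in C(\RR_x;H^{\frac s3}(0,T))$, and $\Gamma u=\bg$ on $(0,T)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{D:mild}
We call $u$ a \emph{mild solution} if there are functions
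\[
u^n\in C([0,T];H^3(\Omega))\cap C^1([0,T];L^2(\Omega))
\]
that solve the KdV equation in $L^2(\Omega)$, such that $u^n\to u$ in $C([0,T];H^s(\Omega))$ and $\Gamma u^n\to\bg$ in the norms of \eqref{E:data}, taken over $(0,T)$.
\end{definition}

We shall prove the main theorem of \cite{Hol06}.

\begin{theorem}\label{T:main}
Let $-\frac34<s<\frac32$, $s\neq\frac12$, and let $\Omega$ be any of the three intervals. For every $R>0$ there is $T=T(s,\Omega,R)>0$ with the following property. For all data \eqref{E:data} of norm less than $R$, the problem \eqref{E:kdv}, \eqref{E:bc} has a solution $u$ on $[0,T]$ that is both distributional and mild. It is the restriction of an element of $X_{s,\frac12}\cap D_\alpha$ for some $\alpha=\alpha(s)>\frac12$. The data-to-solution map is analytic into this space and into the spaces of Definition \ref{D:dist}.
\end{theorem}

The proof in \cite{Hol06} extends the boundary forcing operator of Colliander and Kenig \cite{CK02} to an analytic family, using fractional integrals and the Mellin transform of the Airy function. It then needs two bilinear estimates with $b<\frac12$: one in $X_{s,b}$, and one in a time-adapted space $Y_{s,b}$ that controls the traces. The Laplace transform method of Bona, Sun and Zhang gives $s>-\frac34$ on the right half-line \cite{BSZ06} and $s>-1$ on the segment \cite{BSZ09}. Himonas and Yan \cite{HY22} treat the right half-line by the unified transform, again with both bilinear estimates. Recently Cavalcante \cite{Cav26} reached $s=-\frac34$ on the right half-line, relying on Kishimoto's endpoint bilinear estimate.

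Our proof is shorter for two reasons.

First, \emph{the time traces control themselves}. They have positive regularity $r=\frac{s+1}3$, so the product law in $t$ puts $u^2$ in $L^\infty_xH_t^{r-1/2}$. Away from the frequencies $|\xi|\sim|\tau|^{1/3}$ the linear operator is elliptic, and it returns exactly the missing half derivative (Lemma \ref{L:D}). This removes $Y_{s,b}$ and its bilinear estimate, for all $s$ and for both traces.

Second, \emph{we keep $b>\frac12$} and flatten Bourgain's weight only where the boundary layer requires it. A single weighted $L^2$ space then contains all the terms, and it embeds in $C_tH^s_x$. The boundary estimate is pointwise in $\tau$. The remaining bilinear estimate follows from one use of the Cauchy--Schwarz inequality and three cases.

We have not found the trace argument or this weight in the literature, but several ingredients are borrowed.
\begin{itemize}
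\item The Laplace transform formula comes from \cite{BSZ02,BSZ03}. Working on a line $\re\lambda>0$ is customary for hyperbolic boundary problems.
\item The extension across the boundary by a cutoff is that of Erdo\u gan and Tzirakis \cite{ET16}. Pulling out an $x$-derivative appears in \cite{HY22}, and vanishing moments are used in \cite{Cav26}.
\item Compaan and Tzirakis \cite{CT20} placed the boundary term in $X_{s,\frac12}\cap X_{s-3\eps,\frac12+\eps}$ and recovered the loss by nonlinear smoothing, for the quartic equation. This is the closest antecedent of our weight.
\item The bilinear argument is that of \cite{KPV96}, organized around the bilinear Airy estimate of Gr\"unrock \cite{Gr05}; compare \cite{Tao01}.
\item The fixed point scheme, and the rescaling of the segment to a long one, follow \cite{CK02,Hol06}.
\end{itemize}
No estimate is quoted from these papers. Beyond textbook analysis, we use without proof only the classical Lemma \ref{L:chi} on multiplication by the Heaviside function.

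\section{Overview}\label{S:overview}

We write $\hat h(\tau)=\int e^{-it\tau}h(t)\,dt$, and similarly in $x$ and in $(x,t)$. The transform in $t$ alone is $\cF_t$. Functions may be complex valued. The substitution $u=e^tv$ turns \eqref{E:kdv}, \eqref{E:bc} into
\begin{equation}\label{E:v}
Pv=-\tfrac12e^t\partial_x(v^2),\qquad v(\cdot,0)=\phi,\qquad \Gamma v=e^{-t}\bg,
\end{equation}
where $P=\partial_t+1+\partial_x^3$. Throughout,
\[
\lambda=1+i\tau,\qquad \rho=|\lambda|^{1/3}=\la\tau\ra^{1/3},\qquad \sigma=|\lambda-i\xi^3|=\la\tau-\xi^3\ra .
\]
The symbol $\lambda-i\xi^3$ of $P$ never vanishes. Hence $P^{-1}$ is a Fourier multiplier on tempered distributions, and it maps $X_{s,b-1}$ isometrically onto $X_{s,b}$.

\subsection{Linear versions}
Fix a real $\theta\in C_c^\infty(\RR)$ equal to $1$ on $[0,1]$. Define the truncated group and the Duhamel operator by
\[
S\phi=\theta(t)e^{-t}e^{-t\partial_x^3}\phi,\qquad
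\cD G=P^{-1}\partial_xG-S\big[(P^{-1}\partial_xG)|_{t=0}\big].
\]
On $\RR\times(0,1)$ we have $PS\phi=0$ and $P\cD G=\partial_xG$. At $t=0$ we have $S\phi=\phi$ and $\cD G=0$. In \S\ref{S:B} we construct a boundary operator $\cB$ such that, for $\bh$ supported in $t\ge0$,
\begin{equation}\label{E:Bprop}
P\cB\bh=0\ \text{ in }\Omega\times\RR,\qquad \cB\bh(\cdot,0)=0\ \text{ in }\Omega,\qquad \Gamma\cB\bh=\bh .
\end{equation}

\subsection{Nonlinear versions}
Extend the data to $\RR$, and let $\chi(t)$ be the characteristic function of $(0,+\infty)$. Set
\begin{gather}
v_*=S\phi+\cB\bh,\qquad \bh=\chi\,(\theta e^{-t}\bg-\Gamma S\phi),\label{E:vstar}\\
Q(u,v)=-\tfrac12(1-\cB\chi\Gamma)\,\cD(\theta e^tuv).\label{E:Q}
\end{gather}
For $0<t<1$, the function $v_*$ has the initial and boundary values required in \eqref{E:v}, while those of $Q(u,v)$ vanish. On $\Omega\times(0,1)$ we have $Pv_*=0$ and $PQ(u,v)=-\frac12e^t\partial_x(uv)$. Therefore a solution of
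\begin{equation}\label{E:fp}
v=v_*+Q(v,v)
\end{equation}
solves \eqref{E:v} on $\Omega\times(0,1)$. We define a space $Z^s$ in \S\ref{S:N}, estimate the operators in \S\ref{S:est}, and solve \eqref{E:fp} in \S\ref{S:proof}.

\section{The boundary operator}\label{S:B}

For the segment we assume $L\ge2$, which will be arranged by scaling. Write $\bh=(h_k)_{k\in I}$, where $h_0,h_1,h_2$ correspond to $f,g_1,g_2$. Thus $I$ is $\{0\}$, $\{1,2\}$ or $\{0,1,2\}$. Put $x_0=0$ and $x_1=x_2=L$.

For $\re\lambda\ge1$ let $\mu$ be the principal cube root of $\lambda$, so that $|\arg\mu|<\frac\pi6$ and $\re\mu\ge\frac{\sqrt3}2$. The roots of $z^3+\lambda=0$ are
\[
z_0=-\mu,\qquad z_1=e^{i\pi/3}\mu,\qquad z_2=e^{-i\pi/3}\mu,
\]
and $\re z_0<0<\re z_1,\re z_2$. In particular $(x-x_k)\re z_k\le0$ for $x\in\overline\Omega$ and $k\in I$. The function
\[
y(x,\tau)=\sum_{k\in I}c_k(\tau)e^{z_k(x-x_k)}
\]
solves $\lambda y+\partial_x^3y=0$. It satisfies $\Gamma y=\hat\bh$ exactly when
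\begin{equation}\label{E:matrix}
\begin{bmatrix}
1&e^{-z_1L}&e^{-z_2L}\\
e^{-\mu L}&1&1\\
-e^{-\mu L}&e^{i\pi/3}&e^{-i\pi/3}
\end{bmatrix}
\begin{bmatrix}c_0\\c_1\\c_2\end{bmatrix}
=\begin{bmatrix}\hat h_0\\ \hat h_1\\ \mu^{-1}\hat h_2\end{bmatrix},
\end{equation}
where only the rows and columns indexed by $I$ are kept.

All entries have modulus at most $1$. The determinant is $1$ for the right half-line and $-i\sqrt3$ for the left half-line. For the segment, expansion along the first column shows that its modulus is at least
\[
\sqrt3-4|e^{-\mu L}|\ge\sqrt3-4e^{-\sqrt3}>1 .
\]
So in each case \emph{the inverse matrix is holomorphic and bounded on $\re\lambda\ge1$, uniformly in $L$}. We define the $c_k$ by \eqref{E:matrix}.

To extend $y$ outside $\Omega$, fix a real Schwartz function $\psi$ with $\psi(x)=e^x$ for $x\le0$. For $z=a+i\beta$ with $a\neq0$, let
\[
E_z(x)=z^{-1}\partial_x\big[e^{i\beta x}\psi(ax)\big].
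\]
Then $E_z(x)=e^{zx}$ whenever $ax\le0$. We define
\begin{equation}\label{E:B}
\cB\bh(x,t)=\frac1{2\pi}\sum_{k\in I}\int_\RR e^{it\tau}c_k(\tau)E_{z_k}(x-x_k)\,d\tau .
\end{equation}

\begin{lemma}\label{L:Bprop}
If each $h_k$ lies in $C_c^\infty(0,+\infty)$, then \eqref{E:Bprop} holds.
\end{lemma}

\begin{proof}
For $x\in\overline\Omega$ we have $\cF_t\cB\bh=y$, which gives the equation and the boundary values. The half-plane $\im\tau\le0$ corresponds to $\re\lambda\ge1$. There each $\hat h_k$ is holomorphic and $O(|\tau|^{-2})$, so the same is true of $y(x,\cdot)$. By Cauchy's theorem, $2\pi\cB\bh(x,0)=\int_\RR y(x,\tau)\,d\tau=0$.
\end{proof}

Replacing $\tau$ by $-\tau$ takes $z_0,z_1,z_2$ to $\bar z_0,\bar z_2,\bar z_1$, and $E_{\bar z}=\overline{E_z}$. Hence $\cB$, like $S$ and $\cD$, preserves real functions, and real data will give real solutions.

\section{Notation and function spaces}\label{S:N}

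Fix $0<\eps\le\frac1{36}$ and put
\[
b=\tfrac12+\eps,\qquad s_0=-\tfrac34+9\eps .
\]
In this section and the next, $s\ge s_0$ is arbitrary. Implicit constants may depend on $s$, $\eps$ and the fixed cutoffs, but not on $L$. Spaces of continuous functions carry the supremum norm.

Let $W^s$ be the Hilbert space with norm $\|w_s\hat u\|_{L^2}$, where
\begin{equation}\label{E:w}
w_s(\xi,\tau)=\la\xi\ra^s\min\big\{\sigma^b,\ \la\xi\ra^{3/2}+\la\xi\ra^{-3\eps}\sigma^b\big\}.
\end{equation}
Considering $\sigma\le\la\xi\ra^3$ and $\sigma\ge\la\xi\ra^3$ separately, we find
\begin{equation}\label{E:wlow}
w_s\ge\la\xi\ra^s\sigma^{1/2},\qquad w_s\ge\la\xi\ra^{s-3\eps}\sigma^b .
\end{equation}

\begin{remark}
Boundary data of frequency $N^3$ create a layer of width $N^{-1}$, whose Fourier transform lives where $|\xi|\sim N$ and $\sigma\sim N^3$. There the weight can be no larger than $\la\xi\ra^s\sigma^{1/2}$. The weight \eqref{E:w} is that of $X_{s,b}$, with a plateau inserted to meet this constraint.
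\end{remark}

\begin{lemma}\label{L:emb}
$X_{s,b}\subset W^s\subset C(\RR_t;H^s_x)\cap X_{s,\frac12}\cap D_b$, continuously.
\end{lemma}

\begin{proof}
By \eqref{E:w} and \eqref{E:wlow}, only the embedding in $C(\RR_t;H^s_x)$ needs proof. With $A=\la\xi\ra^3$, the second entry of the minimum is $A^{1/2}(1+(\sigma/A)^b)$. Since $2b>1$,
\[
\la\xi\ra^{2s}\int w_s^{-2}\,d\tau\le\int\sigma^{-2b}\,d\tau+\int\frac{d\tau}{A\,(1+(\sigma/A)^b)^2}\lesssim1 .
\]
Cauchy--Schwarz gives $\|\la\xi\ra^s\hat u\|_{L^2_\xi L^1_\tau}\lesssim\|u\|_{W^s}$. This yields the bound, and continuity follows by dominated convergence.
\end{proof}

Let $\cT^s$ be the space of $u$ such that $\partial_x^ju\in C(\RR_x;H_t^{\frac{s+1-j}3})$ for $j=0,1$. We iterate in the Banach space
\[
Z^s=W^s\cap\cT^s,
\]
and we measure the nonlinearity in the norm
\[
\|G\|_{\cN^s}=\|\partial_xG\|_{X_{s,b-1}}+\|G\|_{L^\infty_xH_t^{\frac{s+1}3-\frac12}} .
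\]
Since $s>-1$, we have $Z^s\subset L^\infty_xL^2_t$, so products are defined pointwise. A shift of $\tau$ by $\tau'$ changes each weight by at most a constant times a power of $\la\tau'\ra$. Hence multiplication by a $C_c^\infty$ function of $t$ is bounded on $Z^s$ and on $\cN^s$. The dilations $(x,t)\mapsto(\nu x,\nu^3t)$ also preserve $Z^s$.

Let $\cH^s$ be the space of $\bh=(h_k)_{k\in I}$ with $h_0,h_1\in H^{\frac{s+1}3}(\RR)$ and $h_2\in H^{\frac s3}(\RR)$. Thus $\Gamma:Z^s\to\cH^s$ is bounded. Let $\cH^s_0$ consist of those $\bh\in\cH^s$ supported in $[0,+\infty)$. Elements with components in $C_c^\infty(0,+\infty)$ are dense in $\cH^s_0$: translate to the right, mollify and truncate.

\begin{lemma}[{\cite{Str67}, \cite[Ch.~1, \S11]{LM72}}]\label{L:chi}
Multiplication by $\chi$ is bounded on $H^r(\RR)$ if $|r|<\frac12$. It is bounded on $\{h\in H^r(\RR):h(0)=0\}$ if $\frac12<r<\frac32$.
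\end{lemma}

Suppose $s\le3$ and $s\neq\frac12,\frac32$. The exponent $\frac{s+1-j}3$ exceeds $\frac12$ exactly when $s-j>\frac12$. In that case $\partial_x^ju$ is continuous on $\RR^2$ for $u\in Z^s$, by Lemma \ref{L:emb}. So the value of its time trace at $t=0$ can be read off from $u(\cdot,0)$. Lemma \ref{L:chi} therefore gives
\begin{equation}\label{E:cut}
\|\chi\Gamma u\|_{\cH^s_0}\lesssim\|u\|_{Z^s}\qquad\text{if }u(\cdot,0)=0 .
\end{equation}

\begin{lemma}\label{L:prod}
If $r\ge r_0>0$, then for functions on $\RR$,
\[
\|gh\|_{H^{r-1/2}}\lesssim\|g\|_{H^r}\|h\|_{H^{r_0}}+\|g\|_{H^{r_0}}\|h\|_{H^r}.
\]
\end{lemma}

\begin{proof}
We have $H^{r_0}\subset L^p$ for some $p>2$, and $H^{1/2}\subset L^{\tilde p}$ for $2\le\tilde p<\infty$. H\"older's inequality and duality give $\|gh\|_{H^{-1/2}}\lesssim\|g\|_{L^2}\|h\|_{H^{r_0}}$. Now use $\la\tau_1+\tau_2\ra^r\lesssim\la\tau_1\ra^r+\la\tau_2\ra^r$ in the convolution $|\hat g|*|\hat h|$, and apply this bound to each term.
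\end{proof}

\section{Estimates}\label{S:est}

The substitution $\eta=\xi^3$ on $|\xi|\ge1$ shows that $\int\la\xi\ra^2\sigma^{-2b}\,d\xi\lesssim1$, uniformly in $\tau$. Cauchy--Schwarz in $\xi$ then gives the local smoothing inequality
\begin{equation}\label{E:trace}
\|u\|_{\cT^s}\lesssim\sum_{j=0}^1\big\|\rho^{s+1-j}\la\xi\ra^{j-1}\sigma^b\hat u\big\|_{L^2}.
\end{equation}
Continuity in $x$ follows by dominated convergence.

\subsection{Estimates for the group}

\begin{lemma}\label{L:S}
$\|S\phi\|_{Z^s}\lesssim\|\phi\|_{H^s}$.
\end{lemma}

\begin{proof}
We have $\widehat{S\phi}=\vartheta(\tau-\xi^3)\hat\phi(\xi)$ with $\vartheta$ a Schwartz function, so $\|S\phi\|_{X_{s,n}}\lesssim_n\|\phi\|_{H^s}$ for every $n$. This bounds the $W^s$ norm. Both $\rho/\la\xi\ra$ and its reciprocal are $O(\sigma^{1/3})$, so it also bounds the right side of \eqref{E:trace}.
\end{proof}

\subsection{Estimates for the Duhamel operator}

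\begin{lemma}\label{L:D}
$\|\cD G\|_{Z^s}\lesssim\|G\|_{\cN^s}$.
\end{lemma}

\begin{proof}
Let $v=P^{-1}\partial_xG$, so that $\|v\|_{X_{s,b}}\le\|G\|_{\cN^s}$. By Lemmas \ref{L:emb} and \ref{L:S}, it remains only to bound $v$ in $\cT^s$. Choose $\kappa\in C_c^\infty(\RR\setminus\{0\})$ with $\kappa(\eta)=1$ for $\frac12\le|\eta|\le2$. Write $v=v_1+v_2$, where $\hat v_1=\kappa(\xi/\rho)\hat v$.

On the support of $\hat v_1$ we have $\la\xi\ra\sim\rho$. Hence \eqref{E:trace} gives $\|v_1\|_{\cT^s}\lesssim\|v\|_{X_{s,b}}$.

For $j=0,1$ we have $\partial_x^jv_2=m_j(D)G$, with the smooth multiplier
\[
m_j(\xi,\tau)=\frac{(i\xi)^{j+1}\,(1-\kappa(\xi/\rho))}{\lambda-i\xi^3}.
\]
On its support, $|\lambda-i\xi^3|\ge\big|\rho^3-|\xi|^3\big|\gtrsim(\rho+|\xi|)^3$. Thus $|m_j|+|\partial_\xi m_j|\lesssim(\rho+|\xi|)^{j-2}$. By Plancherel, the inverse transform $k_j(x,\tau)$ of $m_j$ in $\xi$ satisfies
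\[
\int\la x\ra^2|k_j(x,\tau)|^2\,dx\lesssim\int(\rho+|\xi|)^{2j-4}\,d\xi\lesssim\rho^{2j-3}.
\]
For a Schwartz function $G$, the function $\cF_t\,m_j(D)G$ is the convolution in $x$ of $k_j$ with $\cF_tG$. By Cauchy--Schwarz,
\[
\rho^{2(s+1-j)}|\cF_t\,m_j(D)G(x,\tau)|^2\lesssim\rho^{2s-1}\int\frac{|\cF_tG(x',\tau)|^2}{\la x-x'\ra^2}\,dx' .
\]
Put $r=\frac{s+1}3$, so that $\rho^{2s-1}=\la\tau\ra^{2(r-1/2)}$. Integration in $\tau$ gives
\begin{equation}\label{E:ell}
\|m_j(D)G(x,\cdot)\|^2_{H^{\frac{s+1-j}3}}\lesssim\int\frac{\|G(x',\cdot)\|^2_{H^{r-1/2}}}{\la x-x'\ra^2}\,dx' .
\end{equation}
Schwartz functions are dense in $L^2(\la x\ra^{-2}dx;H_t^{r-1/2})$, and this space contains $L^\infty_xH_t^{r-1/2}$. So \eqref{E:ell} holds for our $G$. Moreover $m_j(D)G$ is continuous in $x$, being a locally uniform limit of continuous functions. The right side of \eqref{E:ell} is $O(\|G\|_{\cN^s}^2)$, uniformly in $x$.
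\end{proof}

\subsection{Estimates for the boundary operator}

\begin{lemma}\label{L:B}
$\|\cB\bh\|_{Z^s}\lesssim\|\bh\|_{\cH^s}$. Consequently, by Lemma \ref{L:Bprop} and density, \eqref{E:Bprop} holds for all $\bh\in\cH^s_0$.
\end{lemma}

\begin{proof}
By \eqref{E:matrix}, $\|\rho^{s+1}c_k\|_{L^2_\tau}\lesssim\|\bh\|_{\cH^s}$. Let $z=a+i\beta$ be one of the roots, so that $|z|=\rho$. Since $|\partial_x^jE_z|\lesssim\rho^j$, the bound in $\cT^s$ follows from \eqref{E:B} and Plancherel in $t$. Continuity in $x$ follows by dominated convergence.

For the bound in $W^s$ it suffices to show, for each $\tau$, that
\[
\int w_s^2\,|\hat E_z(\xi)|^2\,d\xi\lesssim\rho^{2s+2}.
\]
Substitute $\xi=\beta+a\eta$. Then $\hat E_z(\xi)=\frac{i\xi}{z|a|}\hat\psi(\eta)$, and the integral equals
\[
\frac1{|a|\rho^2}\int\xi^2w_s^2\,|\hat\psi(\eta)|^2\,d\eta .
\]
As $\hat\psi$ decays rapidly, it is enough to prove that
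\begin{equation}\label{E:point}
|\xi|\,w_s\lesssim(|a|\rho^2)^{1/2}\rho^{s+1}\la\eta\ra^{s+3}.
\end{equation}
We have $\la\xi\ra\lesssim\rho\la\eta\ra$ and $|i\xi-z|=|a|\la\eta\ra$. Therefore
\[
\sigma=|(i\xi)^3-z^3|\lesssim|a|\rho^2\la\eta\ra^3 .
\]
The real part of the equation $z^3=-\lambda$ reads $a(3\rho^2-4a^2)=1$.

If $|a|\le\rho/2$, it follows that $|a|\rho^2\sim1$. The first entry of the minimum in \eqref{E:w} gives
\[
|\xi|w_s\le\la\xi\ra^{s+1}\sigma^b\lesssim\rho^{s+1}\la\eta\ra^{s+1+3b}.
\]
If $|a|>\rho/2$, then $|a|\rho^2\sim\rho^3$. Since $s+1-3\eps\ge0$, the second entry gives
\[
|\xi|w_s\le\la\xi\ra^{s+5/2}+\la\xi\ra^{s+1-3\eps}\sigma^b\lesssim(\rho\la\eta\ra)^{s+5/2}.
\]
In both cases \eqref{E:point} follows.
\end{proof}

\subsection{Bilinear estimates}

\begin{lemma}\label{L:bil}
$\|uv\|_{\cN^s}\lesssim\|u\|_{Z^s}\|v\|_{Z^{s_0}}+\|u\|_{Z^{s_0}}\|v\|_{Z^s}$.
\end{lemma}

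\begin{proof}
The second term of the $\cN^s$ norm is handled by Lemma \ref{L:prod} at each fixed $x$. We bound the first term using only the norms of $W^s$ and $W^{s_0}$.

We may assume that $\hat u$ and $\hat v$ have compact support. Indeed, band-limited mollifications of $u$ and $v$ are bounded in these norms and converge in $L^2_{\mathrm{loc}}$, so their products converge to $uv$ as distributions. Next, the inequality
\[
\la\xi_1+\xi_2\ra^{s-s_0}\lesssim\la\xi_1\ra^{s-s_0}+\la\xi_2\ra^{s-s_0}
\]
reduces matters to $s=s_0$. Put $q=-s_0=\frac34-9\eps\ge\frac12$. By duality we must show that, for $F_l=F_l(\xi_l,\tau_l)\ge0$,
\begin{equation}\label{E:tri}
\int_*KF_1F_2F_3\lesssim\prod_{l=1}^3\|F_l\|_{L^2},\qquad
K=\frac{|\xi_3|\la\xi_3\ra^{-q}}{w_{s_0}(\xi_1,\tau_1)\,w_{s_0}(\xi_2,\tau_2)\,\sigma_3^{1-b}} .
\end{equation}
Here $\sigma_l=\la\tau_l-\xi_l^3\ra$, and $\int_*$ is taken over $\sum\xi_l=\sum\tau_l=0$.

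\smallskip
\noindent\textit{Step 1: a model kernel.} For $\{j,k,l\}=\{1,2,3\}$ let
\[
J_l=|\xi_l||\xi_j-\xi_k|+|\xi_l|^{1/2},\qquad K_l=J_l^{1/2}\sigma_j^{-b}\sigma_k^{-b}.
\]
We claim that \eqref{E:tri} holds with $K_l$ in place of $K$. By Cauchy--Schwarz, it suffices to bound $\iint K_l^2\,d\tau_j\,d\xi_j$ uniformly in $(\xi_l,\tau_l)$ with $\xi_l\ne0$. Since $2b>1$,
\[
\int\sigma_j^{-2b}\sigma_k^{-2b}\,d\tau_j\lesssim\la\tau_l+\xi_j^3+\xi_k^3\ra^{-2b}.
\]
Substitute $\eta=|\xi_l|^{1/2}(\xi_j-\xi_k)$. Then $\xi_j^3+\xi_k^3=-\frac14\xi_l^3\pm\frac34\eta^2$, with a sign depending only on $\xi_l$, and $J_l\,d\xi_j=\frac12(|\eta|+1)\,d\eta$. The claim follows because
\[
\sup_{A\in\RR}\int\frac{(|\eta|+1)\,d\eta}{\la A-\frac34\eta^2\ra^{2b}}<\infty .
\]

\smallskip
\noindent\textit{Step 2: $K\lesssim K_1+K_2+K_3$.} By symmetry, assume $|\xi_1|\le|\xi_2|$. Let $M$ and $N$ be the least and the greatest of the $|\xi_l|$. Up to order and a common sign, the frequencies are $M$, $N-M$, $-N$, with $M\le N/2$. If $M\le N/4$, any two of them differ by at least $N/2$, so
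\begin{equation}\label{E:J1}
J_l\ge\tfrac12|\xi_l|N\qquad\text{if }M\le N/4 .
\end{equation}
If $M>N/4$, we use $J_l\ge M^{1/2}$ instead. In either case,
\begin{equation}\label{E:J2}
J_l\gtrsim MN\la M\ra^{-3/2}.
\end{equation}

\noindent\textit{Case 1: $N\le4$.} By \eqref{E:wlow}, $K\lesssim|\xi_3|\sigma_1^{-b}\sigma_2^{-b}\lesssim K_3$.

\smallskip
\noindent\textit{Case 2: $N>4$ and $|\xi_1|\le1$.} Here $|\xi_2|\sim|\xi_3|\sim N$, and $J_2,J_3\gtrsim N^2$ by \eqref{E:J1}. Apply the second bound in \eqref{E:wlow} at $(\xi_1,\tau_1)$ and the first at $(\xi_2,\tau_2)$. Since $\frac32-b\ge b$,
\[
K\lesssim\frac N{\sigma_1^b\,\sigma_2^{1/2}\sigma_3^{1-b}}\le\frac N{\sigma_1^b\min(\sigma_2,\sigma_3)^b}\lesssim K_2+K_3 .
\]

\noindent\textit{Case 3: $N>4$ and $|\xi_1|>1$.} Let $\sigma_l$ be the largest of $\sigma_1,\sigma_2,\sigma_3$. The identity $\sum_{n}(\tau_n-\xi_n^3)=-3\xi_1\xi_2\xi_3$ gives $\sigma_l\gtrsim MN^2$. Hence
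\[
\sigma_1^b\sigma_2^b\sigma_3^{1-b}\ge\sigma_l^{1-b}\sigma_j^b\sigma_k^b\gtrsim M^{1/2}N^{1-3\eps}\sigma_j^b\sigma_k^b .
\]
We also have
\[
|\xi_3|\la\xi_3\ra^{-q}\la\xi_1\ra^q\la\xi_2\ra^q\lesssim M\la M\ra^{-q}N^{2q}.
\]
This is clear if $M=|\xi_3|$. Otherwise $M=|\xi_1|>1$, and it reads $NM^q\lesssim M^{1-q}N^{2q}$, which holds because $q\ge\frac12$. Now apply the second bound in \eqref{E:wlow} to both weights, at the cost of a factor $N^{6\eps}$:
\begin{align*}
K\sigma_j^b\sigma_k^b&\lesssim M^{1/2}\la M\ra^{-q}N^{2q-1+9\eps}\\
&=(MN)^{1/2}\la M\ra^{-3/4}\big(\la M\ra/N\big)^{9\eps}\lesssim J_l^{1/2}.
\end{align*}
The last step is \eqref{E:J2}. Thus $K\lesssim K_l$, and the proof is complete.
\end{proof}

\section{The half-line and line segment problems}\label{S:proof}

We now prove Theorem \ref{T:main}, for the three intervals at once. Given $s$ as in the theorem, choose $\eps\le\frac1{36}$ so small that $s_0\le s$.

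\subsection{Scaling}
Extend each datum to $\RR$ by its extension of least norm, which is a linear isometry. The scaling $u\mapsto\nu^2u(\nu x,\nu^3t)$ preserves the equation and the compatibility conditions. It replaces $L$ by $L/\nu$ and the data by
\[
\nu^2\phi(\nu x),\qquad \nu^2f(\nu^3t),\qquad \nu^2g_1(\nu^3t),\qquad \nu^3g_2(\nu^3t).
\]
For $0<\nu\le1$ we have $\|h(\nu\,\cdot)\|_{H^r}\le\nu^{-\frac12+\min(r,0)}\|h\|_{H^r}$. So each norm in \eqref{E:data} is multiplied by at most $\nu^{1/2}$.

It therefore suffices to prove the theorem with $T=1$, with $L\ge2$ for the segment, and for data of norm less than some $\delta>0$ independent of $L$. The general case follows with $T=\nu^3$, for any $\nu\le1$ such that $\nu^{1/2}R\le\delta$ and, for the segment, $\nu\le L/2$.

\subsection{The distributional solution}
Apply Lemma \ref{L:bil}, Lemma \ref{L:D}, \eqref{E:cut} and Lemma \ref{L:B}, in this order, to \eqref{E:Q}. Doing so at regularity $s$ and at regularity $3$, we obtain a constant $C$, independent of $L$, such that
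\begin{align}
\|Q(u,v)\|_{Z^s}&\le C\|u\|_{Z^s}\|v\|_{Z^s},\label{E:Qs}\\
\|Q(v,v)\|_{Z^3}&\le2C\|v\|_{Z^s}\|v\|_{Z^3}.\label{E:Q3}
\end{align}
Suppose that $\|v_*\|_{Z^s}<\frac1{8C}$. By \eqref{E:Qs}, the map $v\mapsto v_*+Q(v,v)$ is a contraction of the ball $\|v\|_{Z^s}\le\frac1{4C}$, with constant $\frac12$. Its fixed point $v$ is the limit of the iterates
\[
v_0=0,\qquad v_{m+1}=v_*+Q(v_m,v_m).
\]
These are polynomials in $v_*$, and they converge uniformly on the complex ball $\|v_*\|_{Z^s}<\frac1{8C}$. Hence $v_*\mapsto v$ is analytic.

Now define $v_*$ by \eqref{E:vstar}. If $s>\frac12$, the compatibility conditions say that the components of $\theta e^{-t}\bg-\Gamma S\phi$ with index $0$ or $1$ vanish at $t=0$. The component with index $2$ needs no condition, since $|\frac s3|<\frac12$. By Lemmas \ref{L:chi} and \ref{L:S}, $\bh\in\cH^s_0$. Together with Lemma \ref{L:B}, this shows that $v_*\in Z^s$ is a bounded linear function of the data, uniformly in $L$. We choose $\delta$ so that $\|v_*\|_{Z^s}<\frac1{8C}$.

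As explained in \S\ref{S:overview}, $v$ solves \eqref{E:v} on $\Omega\times(0,1)$. Thus $u=\theta e^tv\in Z^s$ solves \eqref{E:kdv}, \eqref{E:bc} on $[0,1]$ and depends analytically on the data. By Lemma \ref{L:emb} and the definition of $\cT^s$, the space $Z^s$ embeds in all the spaces named in the theorem, with $\alpha=b$. In particular, $u$ is a distributional solution.

\subsection{The mild solution}
Choose $\phi^n\in C_c^\infty(\RR)$ converging to $\phi$ in $H^s$. Choose $\bh^n$, with components in $C_c^\infty(0,+\infty)$, converging to $\bh$ in $\cH^s$. By Lemmas \ref{L:S} and \ref{L:B}, the functions $v_*^n=S\phi^n+\cB\bh^n$ lie in $Z^3$ and converge to $v_*$ in $Z^s$. For large $n$ the corresponding fixed points $v^n$ exist, and $v^n\to v$ in $Z^s$.

The iterates for $v^n$ stay in the ball $\|\cdot\|_{Z^s}\le\frac1{4C}$, so \eqref{E:Q3} gives
\[
\|v^n_{m+1}\|_{Z^3}\le\|v_*^n\|_{Z^3}+\tfrac12\|v^n_m\|_{Z^3}.
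\]
For fixed $n$ they are therefore bounded in the Hilbert space $W^3$. Hence their limit $v^n$ lies in $W^3\subset C(\RR_t;H^3_x)$.

The function $u^n=\theta e^tv^n$ solves the KdV equation on $\Omega\times(0,1)$, so
\[
\partial_tu^n=-\partial_x^3u^n-u^n\partial_xu^n\in C([0,1];L^2(\Omega)).
\]
Finally, $u^n\to u$ in $Z^s$, which gives both convergences in Definition \ref{D:mild}. Thus $u$ is a mild solution, and Theorem \ref{T:main} is proved. \qed

\begin{thebibliography}{KPV96}

\bibitem[BSZ02]{BSZ02}
J.~L. Bona, S.~M. Sun, and B.-Y. Zhang, \emph{A non-homogeneous boundary-value problem for the Korteweg-de Vries equation in a quarter plane}, Trans. Amer. Math. Soc. \textbf{354} (2002), 427--490.

\bibitem[BSZ03]{BSZ03}
J.~L. Bona, S.~M. Sun, and B.-Y. Zhang, \emph{A nonhomogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain}, Comm. Partial Differential Equations \textbf{28} (2003), 1391--1436.

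\bibitem[BSZ06]{BSZ06}
J.~L. Bona, S.~M. Sun, and B.-Y. Zhang, \emph{Boundary smoothing properties of the Korteweg-de Vries equation in a quarter plane and applications}, Dyn. Partial Differ. Equ. \textbf{3} (2006), 1--69.

\bibitem[BSZ09]{BSZ09}
J.~L. Bona, S.~M. Sun, and B.-Y. Zhang, \emph{A non-homogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain II}, J. Differential Equations \textbf{247} (2009), 2558--2596.

\bibitem[Bou93]{B93}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem[Cav26]{Cav26}
M.~Cavalcante, \emph{Local well-posedness for the KdV equation on the half-line at the critical regularity $H^{-3/4}$}, arXiv:2609.28009.

\bibitem[CK02]{CK02}
J.~E. Colliander and C.~E. Kenig, \emph{The generalized Korteweg-de Vries equation on the half line}, Comm. Partial Differential Equations \textbf{27} (2002), 2187--2266.

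\bibitem[CT19]{CT20}
E.~Compaan and N.~Tzirakis, \emph{Sharp well-posedness for the generalized KdV of order three on the half line}, arXiv:1902.07161.

\bibitem[ET16]{ET16}
M.~B. Erdo\u gan and N.~Tzirakis, \emph{Regularity properties of the cubic nonlinear Schr\"odinger equation on the half line}, J. Funct. Anal. \textbf{271} (2016), 2539--2568.

\bibitem[Gr\"u05]{Gr05}
A.~Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equations \textbf{18} (2005), 1333--1339.

\bibitem[HY22]{HY22}
A.~A. Himonas and F.~Yan, \emph{A higher dispersion KdV equation on the half-line}, arXiv:2204.01767.

\bibitem[Hol06]{Hol06}
J.~Holmer, \emph{The initial-boundary value problem for the Korteweg-de Vries equation}, Comm. Partial Differential Equations \textbf{31} (2006), 1151--1190; arXiv:math/0507168.

\bibitem[KPV91]{KPV91}
C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

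\bibitem[KPV96]{KPV96}
C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem[LM72]{LM72}
J.-L. Lions and E.~Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol.~I}, Springer, 1972.

\bibitem[Str67]{Str67}
R.~S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem[Tao01]{Tao01}
T.~Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

\end{thebibliography}

\end{document}
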